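\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sublemma*}{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\rk}{\mathsf{rank}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}

\title[Counting maps between graphs]{Counting maps from a graph to a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and results}

Let $\F$ be a free group of finite rank, let $H$ be a finitely generated (f.g.) group, and suppose that a homomorphism to $\F$ has been prescribed on a f.g.\ subgroup $P$ of $H$. The problem is to count its extensions to $H$. When $H=F_r$ is free of rank $r$ and $P=\langle w\rangle$, this means counting the solutions of an equation $w(x_1,\dots,x_r)=u$. Solutions can often be twisted along splittings of $H$, so one counts classes under twisting. Sela found a bound that does not depend on $u$.

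\begin{thm}[Sela \cite{sela}]\label{t:sela}
If $H$ has no free splitting relative to $P$, then there are finitely many proper quotients of $H$ and a number $N(H,P)$ with the following property. For any $P\to\F$, all but at most $N(H,P)$ classes of extensions contain a homomorphism that factors through one of these quotients.
\end{thm}

Bestvina and Feighn \cite{bf} showed that $N(H,P)\ge 2^g$ when $w$ is a product of $g$ commutators. They told solutions apart by their images in $\F$, and their basic examples have malnormal image. Duncan and Vdovina \cite{dv} later obtained a factorial lower bound. So the count must grow with the rank of $H$. Sela's bound, however, depends on the whole equation, and it is natural to ask how much is controlled by the rank alone. We prove three bounds in which the equation does not appear.

\begin{definition}
Let $P\le K\le\F$ be f.g. Then $K$ is an {\it algebraic extension} of $P$ if no proper free factor of $K$ contains $P$. It is {\it malnormal} if $K\cap gKg^{-1}=1$ for all $g\notin K$, and {\it root-closed} if it contains all roots of its elements. It is {\it closed} if every f.g.\ subgroup that properly contains it has larger rank.

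Fix a basis of $\F$. The {\it scale} of $K$ is the non-increasing list of the numbers $\lfloor\log_2\ell\rfloor$, where $\ell$ runs over the lengths of the natural edges of the core graph of $K$ (see Section~\ref{s:graphs}).
\end{definition}

Suppose that $F_r$ has no free splitting relative to $P$. The image of an injective extension is then an algebraic extension of the image of $P$. Two injective extensions with the same image differ by an automorphism of $F_r$ that fixes $P$ pointwise. So by counting algebraic extensions of rank $r$ we count the injective solutions of all equations in $r$ unknowns at once.

Takahasi \cite{ta} showed that this number is finite; see also \cite{mvw}. If the core graph of $P$ has $n$ edges, then it is at most about $n^{2r}$, because an algebraic extension of rank $r$ is obtained by identifying at most $r$ pairs of vertices \cite{pu}. We know of no better bound in the literature. Our first main result is the following.

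\begin{thm}\label{t:count}
For each $r\ge2$ there is a number $C(r)$, independent of $\F$, such that a nontrivial f.g.\ subgroup $P\le\F$ has at most $C(r)$ malnormal algebraic extensions of rank $\le r$ with any given scale. If the core graph of $P$ has $n$ edges, then the total number of its malnormal algebraic extensions of rank $\le r$ is at most
$$C(r)\,(2+\log_2 n)^{3r-3}.$$
\end{thm}

\begin{cor}
Let $u\in\F$ have length $n>0$. Consider the pairs $(w,h)$ in which $w\in F_r$ lies in no proper free factor, $h:F_r\to\F$ is injective with malnormal image, and $h(w)=u$. Up to the action of $\Aut(F_r)$ there are at most $C(r)(2+\log_2n)^{3r-3}$ such pairs.
\end{cor}

The exponent in Theorem~\ref{t:count} has the right order: it cannot be smaller than $\lfloor r/2\rfloor$ (Example~\ref{e:log}).

The proof requires control over intersections of many subgroups. The Hanna Neumann inequality \cite{fr,mi} gives the bound $1+(r-1)^N$ for the rank of an intersection of $N$ subgroups of rank $r$. In general the growth really is exponential: if $p$ runs over $N$ primes, the subgroups $\langle a^p,b,aba^{-1}\rangle$ intersect in a subgroup of rank $2^N+1$. For malnormal subgroups there is no growth at all.

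\begin{thm}\label{t:helly}
For each $r\ge1$ there is a number $b=b(r)$, independent of $\F$, with the following properties. Let $\mathcal K$ be any collection of malnormal subgroups of $\F$ of rank $\le r$.
\begin{enumerate}
\item If $\mathcal K$ is finite, then its intersection is the intersection of at most $b$ of its members.
\item The intersection of $\mathcal K$ has rank at most $1+(r-1)^{b}$, even if $\mathcal K$ is infinite.
\item A finite subset of $\F$ lies in a member of $\mathcal K$ provided that each of its subsets of size $\le b$ does.
\end{enumerate}
\end{thm}

A bound as in (2) was known for inert subgroups, and so by a theorem of Jaikin-Zapirain \cite{jz} for subgroups that lie in no subgroup of smaller rank. Malnormal subgroups need not be of this kind, since $F_2$ has malnormal subgroups of every rank. Item (1) fails for root-closed subgroups (Example~\ref{e:bridge}).

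If only maximal extensions are counted, then both the logarithm and the malnormality hypothesis disappear.

\begin{thm}\label{t:max}
There is an absolute constant $c$ such that every f.g.\ subgroup $P\le\F$ has at most $(2r)^{cr^2}$ closed algebraic extensions of rank $\le r$. Every algebraic extension of $P$ of rank $\le r$ is contained in one of them.
\end{thm}

The {\it primitivity rank} $\pi(w)$ is the least rank of a subgroup that contains $w$ as an imprimitive element \cite{pu}. The maximal subgroups of this rank with this property are the {\it $w$-subgroups} of Louder and Wilton. They govern the non-free subgroups of rank $\pi(w)$ in the one-relator group defined by $w$ \cite[Theorem~1.5]{lw}. There is only one if $\pi(w)=2$ \cite{lw}, and Cashen and Hoffmann \cite{ch} record uniqueness in general as an open question. We show that it fails when $\pi(w)=3$ (Example~\ref{e:two}), but that a uniform bound survives.

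\begin{cor}\label{c:max}
\begin{enumerate}
\item Let $H$ be any group generated by $r$ elements, let $P\le H$ be f.g., and fix $P\to\F$. There are at most $(2r)^{cr^2}$ subgroups of $\F$ of rank $\le r$ such that, for every extension $h$, either $h(H)$ lies in one of them or $h(P)$ lies in a proper free factor of $h(H)$.
\item If $F_r$ has no free splitting relative to $P$, then up to automorphisms fixing $P$ a homomorphism $P\to\F$ has at most $(2r)^{cr^2}$ injective extensions whose image is a retract of $\F$.
\item A word $w$ with $\pi(w)=r$ has at most $(2r)^{cr^2}$ $w$-subgroups.
\end{enumerate}
\end{cor}

\begin{remark}
We have not been able to decide whether $N(H,P)$ itself is bounded in terms of the rank of $H$. For malnormal solutions, Theorem~\ref{t:count} reduces this to bounding the number of scales at which a single equation has solutions. The numbers $C(r)$ and $b(r)$ come from a compactness argument and are not explicit. Theorem~\ref{t:max} is of interest mainly when $\rk\F>r$, while the other two theorems already have content for $\F=F_2$.
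\end{remark}

\section{Labeled graphs}\label{s:graphs}

We use the language of Stallings \cite{st}. A {\it graph} is a finite graph, not necessarily connected, whose edges are labeled by the basis of $\F$ in such a way that the map to the rose is an immersion. Morphisms preserve labels. The labels of the closed paths at a vertex $x$ form a subgroup $\pi_1(\Gamma,x)\le\F$. A graph is {\it core} if every vertex has valence at least two. A nontrivial f.g.\ subgroup $K$ determines a connected core graph $\Gamma_K$, whose vertices are cosets $Kg$. An inclusion $M\le K$ induces a morphism $\Gamma_M\to\Gamma_K$.

Words are reduced unless we say otherwise. The {\it positions} of a word $z$ are $0,\dots,|z|$, and $z[s,t]$ is the subword between two positions. A {\it lift} of $z$ is a path labeled $z$. It is determined by the image of any one position. It {\it identifies} two positions if it sends them to the same vertex. A {\it loop} is a nonempty cyclically reduced word, and $\Gamma$ {\it carries} a loop if the loop has a closed lift.

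A graph is {\it malnormal} if no loop has closed lifts at two different vertices. It is {\it root-closed} if a loop $v$ has a closed lift at every vertex at which some power $v^n$, $n\geq1$, does. For $\Gamma_K$ these notions agree with those for $K$. Both pass to subgraphs, and the first implies the second. A core graph has at most one morphism to a given malnormal graph.

A reduced path is {\it unbranched} if its interior vertices have valence two. Our graphs come divided into {\it arcs}, which are unbranched paths that meet only at endpoints. A graph has {\it size} $\le k$ if it has at most $k$ oriented arcs. Unless we say otherwise, the arcs of a core graph are its {\it natural edges}, that is, its maximal unbranched paths; a circle counts as one natural edge, starting at a chosen vertex. If $K$ has rank $r$, then $\Gamma_K$ has at most $\max(1,3r-3)$ natural edges. A reduced path breaks up into {\it crossings} of arcs, all of which are full except possibly the first and last.

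A morphism $Y\to\Gamma$, with $Y$ core, is a {\it free factor system} if, for each component $\Gamma'$ of $\Gamma$, the fundamental groups of the components of $Y$ over $\Gamma'$ have conjugates whose free product is a free factor of $\pi_1\Gamma'$. The next lemma is the familiar collapsing of free faces; compare \cite{lw}.

\begin{lemma}\label{l:collapse}
If $Y$ is core and $Y\to\Gamma$ is not a free factor system, then $Y$ has a nonempty core subgraph $Y_0$ such that every edge in the image of $Y_0$ has at least two preimages in $Y_0$.
\end{lemma}

\begin{proof}
Suppose not. For a subgraph $Y'\subset Y$, let $E(Y')$ be the free group on the edges in its image. We show by induction on the number of edges that the fundamental groups of the components of $Y'$ have conjugates whose free product is a free factor of $E(Y')$.

Edges with an endpoint of valence one can be removed. If there are none, then some edge $x$ of $Y'$ is the only preimage in $Y'$ of its image $e$. Let $Y''=Y'\setminus x$. Then $E(Y')=E(Y'')*\langle t\rangle$ for any $t\in E(Y'')\,e\,E(Y'')$. Up to conjugacy and for a suitable such $t$, adding $x$ either replaces one factor $G$ by $G*\langle t\rangle$, or replaces two factors $G,G'$ by $G*tG't^{-1}$. Both operations preserve the property; for the second, apply the automorphism that conjugates $G'$ by $t$.

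Take $Y'=Y$. The fundamental groups of the components of $\Gamma$ embed in the free group on all edges of $\Gamma$, so the Kurosh theorem shows that $Y\to\Gamma$ is a free factor system.
\end{proof}

We use one theorem about closed subgroups, which are called strictly compressed in \cite{jz}.

\begin{thm}[Jaikin-Zapirain {\cite[Corollary 1.4]{jz}}]\label{t:jz}
If $A$ is closed and $L$ is a f.g.\ subgroup not contained in $A$, then $\rk(A\cap L)<\rk L$.
\end{thm}

\begin{lemma}\label{l:closed}
\begin{enumerate}
\item Every f.g.\ subgroup $M$ lies in a smallest closed subgroup $\overline M$. Its rank is the least rank of a subgroup containing $M$.
\item If $K$ is an algebraic extension of $P$, then so is $\overline K$.
\item Closed subgroups are root-closed, and retracts are closed.
\item If $A_i$ is closed in $\F_i$, then $A_1*A_2$ is closed in $\F_1*\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
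(1): The subgroups of least rank containing $M$ are algebraic extensions of $M$, so there are finitely many. Let $\overline M$ be a maximal one. It is closed, and by Theorem~\ref{t:jz} it lies in every closed subgroup that contains $M$.

(2): If a free factor $B$ of $\overline K$ contains $P$, then $B\cap K$ is a free factor of $K$ containing $P$. So $K\le B$, and $B=\overline K$ by (1).

(3): Free groups are Hopfian. Hence adjoining a root does not raise the rank, and a subgroup that retracts onto a proper subgroup has larger rank than that subgroup.

(4): For any $L$, the group $(L\cap\F_1)*(L\cap\F_2)$ is a free factor of $L$.
\end{proof}

\section{Examples}

Let $\phi$ be an injective endomorphism of $F_2$ whose image is proper and malnormal, such as the one in \cite[Section 3]{bf}. The subgroups $A_n=\phi^n(F_2)$ form a strictly decreasing chain of malnormal subgroups of rank two.

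\begin{example}\label{e:log}
In the free product of $g$ copies of $F_2$, let $P=A_m*\dots*A_m$. For fixed $g$, the size of its core graph is at most exponential in $m$. The $(m+1)^g$ subgroups $A_{m_1}*\dots*A_{m_g}$ with $0\le m_i\le m$ are malnormal of rank $2g$. They are algebraic extensions of $P$, because a free factor containing $P$ meets each $A_{m_i}$ in a nonabelian free factor.
\end{example}

\begin{example}\label{e:two}
Let $\F=\langle x,y\rangle*\langle s,t\rangle$ and put $a=[x,y]$, $b=[s,t]$, $c=ab$ and $w=c^2b$. By Lemma~\ref{l:closed}(4), the subgroups
$$M=\langle a\rangle*\langle b\rangle,\qquad K_1=\langle x,y\rangle*\langle b\rangle,\qquad K_2=\langle a\rangle*\langle s,t\rangle$$
are closed. The element $w$ is primitive in $M$. It is imprimitive in $K_1$ and $K_2$, where its homology classes are $3c$ and $2c$.

We claim that $\pi(w)=3$. If not, then $\langle w\rangle$ has a closed algebraic extension $A$ of rank two, since $w$ is not a proper power. Identify the edges of the Bass--Serre tree with the elements of $\F$. Modulo $w$, the axis of $w$ has the four edges $1,a,ab,aba$. An element that crosses an edge of the quotient by $A$ exactly once is primitive in $A$. So $A$ contains one of $a,ab,aba$, and $A\cap M$ is nonabelian. Theorem~\ref{t:jz} gives $M\le A$. Hence $A=M$, a contradiction.

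So $K_1$ and $K_2$ are different $w$-subgroups. In the free product of $m$ copies of $\F$, the subgroup generated by the copies of $w$ has at least $2^m$ closed algebraic extensions of rank $3m$. The bound in Theorem~\ref{t:max} must therefore be at least exponential.
\end{example}

\begin{example}\label{e:bridge}
Let $B_n$ be a second copy of the chain $A_n$, and let $\F=A_0*B_0$. Choose $\alpha_n\in A_n\setminus A_{n+1}$ and $\beta_n\in B_n\setminus B_{n+1}$. Fix $N$ and put $q_i=\alpha_{N-i}\beta_i$ for $1\le i\le N$.

Take the graph of $A_{N-i+1}$ based at $o$, with a tail if necessary so that $\alpha_{N-i}$ can be read from $o$. Take the graph of $B_{i+1}$ based at $o'$, with a tail if necessary so that $\beta_i^{-1}$ can be read from $o'$. Identify the ends of these two paths to a vertex $m$. Attach a rose for $B_0$ at $o$ and a rose for $A_0$ at $o'$. Let $K_i$ be the fundamental group at $o$; it has rank $8$. The word $q_j$ is closed at $o$ for $j<i$, leads from $o$ to $o'$ for $j=i$, and is closed at $o'$ for $j>i$. Therefore
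$$(q_1\cdots q_{j-1})\,q_j\,(q_1\cdots q_{j-1})^{-1}\in K_i\iff i\ne j,$$
and no $K_i$ can be omitted from $K_1\cap\dots\cap K_N$.

Yet $K_i$ is root-closed. Otherwise some periodic bi-infinite word, involving both alphabets, has two different lifts that are shifts of each other. Where the alphabet changes, the lifts are at two of the vertices $o,m,o'$. They are not at $o$ and $m$, since the square of the adjacent $A_0$-syllable would then be closed at both, contrary to malnormality. Similarly they are not at $m$ and $o'$. So neither lift changes alphabet at $m$, and neither can travel between $o$ and $o'$. But each lift visits both.
\end{example}

\section{Periods}

For a nonempty word $z$, let $\per z$ denote its least period. Passing to a subword does not increase $\per$. The theorem of Fine and Wilf \cite[Chapter 1]{lo} implies that if two subwords with periods $a$ and $b$ overlap in at least $a+b$ letters, then their union has period $\gcd(a,b)$. In particular, if $\per z=p$ then every subword of length $\ge2p$ has least period $p$.

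Suppose that $z$ cannot be divided into $L$ blocks with $\per>p$. Repeatedly cutting off the shortest prefix with $\per>p$ then divides $z$ into at most $L$ {\it pieces}. Each piece, with its last letter removed, is empty or has $\per\le p$.

\begin{definition}
A {\it repetition} for a pair of words $(y',y'')$ is a nonempty word $v$, not necessarily reduced, such that one of $v,y'$ is a suffix of the other and one of $v,y''$ is a prefix of the other. The pair is a {\it marker of order $p$} if $y''$ is nonempty, $|y'|,|y''|\le p$, and every repetition has length $\ge p$.

An {\it occurrence} of the marker in $z$ is a position that is preceded by $y'$ and followed by $y''$. An occurrence $t$ is a {\it site} if $t+2p\le|z|$ and $t+p$ is not an occurrence.
\end{definition}

Since $y''y'$ is a repetition, $|y'|+|y''|\ge p$. So if $t$ and $t+p$ are both occurrences, then the marker determines $z[t,t+p]$.

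The critical factorization theorem of C\'esari--Vincent and Duval \cite[Chapter 8]{lo} says that a word with least period $p\ge2$ is a product of two nonempty words that have no repetition shorter than $p$. Trimming the two factors, we see that {\it every word with least period $p$ contains an occurrence of a marker of order $p$}. This is also clear for $p=1$.

The classical use of this theorem is to bound the number of ways in which a word can be parsed. The next lemma is a version of that argument. We say that a lift {\it sends an occurrence to} position $s$ of an oriented arc $f$ if it sends the following letter to the edge $f[s,s+1]$.

\begin{lemma}\label{l:marker}
Fix a marker of order $p$ and an oriented arc $f$, and consider all lifts of all words.
\begin{enumerate}
\item Two positions of $f$ to which occurrences are sent are equal or at least $p$ apart.
\item If $\per f\le p$, then sites are sent to at most two positions of $f$.
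\end{enumerate}
\end{lemma}

\begin{proof}
If occurrences are sent to $s<s'$, then $v=f[s,s']$ is a repetition, because arcs are unbranched. This proves (1).

Let $v_0$ be the shortest nonempty word that is both a prefix and a suffix of $v$. It is again a repetition. It has no period smaller than its length, so $p\le|v_0|\le\per f$. Under the hypothesis of (2) these are equalities. If an occurrence is also sent to some $s''>s'$, then $f[s,s+2p]=v_0v_0$. Since $v_0$ begins with $y''$ and ends with $y'$, no occurrence sent to $s$ is a site.
\end{proof}

For a given $k$, put $m=4k^2+1$ and $L=(4m+5)^k$.

\begin{lemma}\label{l:blocks}
Let $z$ be divided into $L$ blocks with $\per\ge p$. There is a list of at most $L^2m^2$ pairs of distinct positions in $[0,|z|)$ with the following property. If $\Gamma$ has size $\le k$ and all its arcs have $\per<p$, then for any two lifts of $z$ to $\Gamma$ some pair on the list is identified by both.
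\end{lemma}

\begin{proof}
Say that a site is in a block if the following letter is. For each interval $I$ of consecutive blocks, consider the markers that have at least $m$ sites in $I$. If there are any, choose one of largest order and choose $m$ of its sites in $I$. List all pairs of these sites.

Now fix two lifts. Number the oriented arcs $f_1,f_2,\dots$ so that $\per$ is non-decreasing. Say that a block {\it meets} $f_a$ if one of the lifts sends a letter of the block into $f_a$, preserving orientation. Suppose that an interval of $(4m+5)^a$ blocks meets only $f_1,\dots,f_a$. If at most $4m+4$ of its blocks meet $f_a$, then a subinterval of $(4m+5)^{a-1}$ blocks meets only $f_1,\dots,f_{a-1}$. Every block meets some arc. So there are $I$ and $a$ such that $I$ meets only $f_1,\dots,f_a$ and at least $4m+5$ blocks of $I$ meet $f_a$.

Fix a marker of order $\pi=\per f_a$ that occurs in $f_a$. Let block number $i$ meet $f_a$, and suppose that it is not the first or one of the last four blocks of $I$. A crossing of $f_a$ contains no whole block. So the crossing in question is full and lies in blocks $i-1$ to $i+1$. It contains an occurrence $t$. Let $t,t+\pi,\dots,t+n\pi$ be a maximal progression of occurrences. The word $z[t,t+n\pi]$ has period $\pi<p$, so it contains no whole block. Thus $t+n\pi$ is in one of the blocks $i-1$ to $i+2$. It is a site, because two more blocks follow and each is longer than $\pi$. Using every fourth such $i$, we find $m$ different sites in $I$.

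So a marker was chosen for $I$, and its order is at least $\pi$. By Lemma~\ref{l:marker}(2), each lift sends the $m$ chosen sites to at most $2k$ vertices. Since $m>4k^2$, two of these sites are identified by both lifts.
\end{proof}

\begin{lemma}\label{l:periodic}
Let $\Gamma$ be root-closed of size $\le k$, let $\per z=p$, and let $|z|\ge2p$. A lift of $z$ either identifies every two positions at distance $p$ or has the following properties.
\begin{enumerate}
\item It identifies no two positions that are congruent mod $p$.
\item Every subpath of length $(2k+4)p$ contains a subpath of length $2p$ that lies in an arc.
\item If the arcs have length $\le\lambda$, then $|z|\le(k+2)\lambda+(k+3)(2k+4)p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then a power of some loop $z[t,t+p]$ is closed, and so is the loop itself. The whole lift then runs around this closed path. So assume (1).

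The first $2p$ letters of the subpath in (2) contain an occurrence $t$ of a marker of order $p$. The occurrences $t,t+p,\dots,t+2kp$ are sent to different vertices, so three of them are sent into the same oriented arc. By Lemma~\ref{l:marker}(1), the arc continues for at least $2p$ edges beyond one of them. This proves (2).

Two full crossings of the same oriented arc of length $\ge2p$ would begin at congruent positions, contrary to (1). So at most $k+2$ crossings have length $\ge2p$. By (2), the subpaths between them are shorter than $(2k+4)p$. This proves (3).
\end{proof}

\section{Maximal extensions}

The next proposition is used for both Theorem~\ref{t:max} and Theorem~\ref{t:count}. The point is that the length of the list does not depend on the number of edges of $Y$.

\begin{prop}\label{p:list}
Let $Y$ be a core graph of size $\le k$. There is a list of at most $(2k)^{O(k)}$ pairs of distinct vertices of $Y$ with the following property. If $\Gamma$ is root-closed of size $\le k$ and $Y\to\Gamma$ is not a free factor system, then $Y\to\Gamma$ identifies a pair on the list.
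\end{prop}

\begin{proof}
The graph $Y$ has at most $2^k$ core subgraphs, and the image of each is a union of arcs. By Lemma~\ref{l:collapse}, it is enough to find a list that works for morphisms under which {\it every edge of $\Gamma$ has at least two preimages}. Note that a subpath of an arc then has at least two preimages, and that they are unbranched.

If all natural edges of $Y$ are shorter than $L$, list all pairs of vertices. Otherwise let $p$ be the largest integer such that some natural edge $z$ can be divided into $L$ blocks with $\per\ge p$. Divide each natural edge into at most $L$ pieces, each of which has period $\le p$ apart from its last letter.

Put $R=(2k+5)p$, and let $D$ consist of the first $R$ and the last $R$ edges of every piece. Put $q=\lceil p/4\rceil$ and divide each piece into {\it cells} of length $q$, the last possibly shorter. The number $h$ of cells that contain an edge of $D$ is $O(k^2L)$. From each end of each of these cells, follow the unbranched path that enters the cell until its least period first reaches $q$. If this happens, call the resulting path an {\it anchor}. There are at most $2h$ anchors. The list consists of:
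\begin{enumerate}
\item[(i)] the pairs given by Lemma~\ref{l:blocks} for $z$;
\item[(ii)] for each piece of length $\ge2p$, its positions $0$ and $p$;
\item[(iii)] the initial vertices of an anchor and of another unbranched path with the same label whose first edge is in $D$.
\end{enumerate}
Two unbranched paths with the label of a given anchor cannot start in the same cell in the same direction, since the label would then have a period less than $q$. So there are at most $4h^2$ pairs of type (iii), and the list has the required length.

Suppose that $Y\to\Gamma$ identifies no pair of type (i) or (ii).

\begin{sublemma*}
Some arc of $\Gamma$ contains a subpath $y$ with $\per y\ge p$ all of whose preimages lie in $D$.
\end{sublemma*}

\begin{proof}
By Lemma~\ref{l:blocks}, some arc has $\per\ge p$. Let $y_0$ be a minimal subpath of it with $\per\ge p$. Fine and Wilf's theorem, applied to its longest proper prefix and suffix, gives $|y_0|\le2p$.

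If a path of length $\le2p$ is unbranched and not contained in $D$, then it lies in a single piece. Moreover that piece extends it by at least $(2k+3)p$ letters on each side, not counting the last letter. So either $y=y_0$ works, or some piece without its last letter is a word $z'$ of length $\ge2p$ with $\per z'=p$.

In the second case, the image of $z'$ does not identify the positions $0$ and $p$. Extend this image backwards in $\Gamma$ as far as possible, keeping the period $p$. By Lemma~\ref{l:periodic}(1) the process stops; call the result $\sigma$. By Lemma~\ref{l:periodic}(2), the first $(2k+4)p$ letters of $\sigma$ contain a subpath $y$ of length $2p$ that lies in an arc. It has $\per y=p$. A preimage of $y$ not contained in $D$ would extend backwards by $(2k+3)p$ letters with period $p$. Its image would extend $\sigma$, which is impossible.
\end{proof}

Let $y_1$ and $y_2$ be different preimages of $y$. Let $s$ and $s'$ be the first and last endpoints of cells on $y_1$. They are within $q-1$ of the two ends of $y_1$. Consider the part of $y_1$ after $s$ and the part before $s'$. They overlap in at least $p-2(q-1)\ge2(q-1)$ letters. If both had periods $\le q-1$, then so would $y$. Hence one of them has $\per\ge q$, and $y_1$ or its inverse contains an anchor. The corresponding subpath of $y_2$ has the same image in $\Gamma$. So a pair of type (iii) is identified.
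\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
The last statement follows from Lemma~\ref{l:closed}. For the first, we may assume that $P\ne1$. Let $M\ne1$ have rank $\le r$, and apply Proposition~\ref{p:list} to $\Gamma_M$ with $k=6r$. A pair of vertices $Mg,Mg'$ determines an element $g'g^{-1}\notin M$. We obtain a set $S(M)\subset\F\setminus M$ of size $(2r)^{O(r)}$ that meets every root-closed proper algebraic extension of $M$ of rank $\le r$.

Let $A$ be a closed algebraic extension of $P$ of rank $\le r$. Put $M_0=\overline P\le A$. If $M_i\ne A$, then $A$ is a proper algebraic extension of $M_i$. So we may choose $g\in S(M_i)\cap A$ and put $M_{i+1}=\overline{\langle M_i,g\rangle}\le A$. Since $M_i$ is closed, $\rk M_i<\rk M_{i+1}\le r$. Thus $A$ is reached in fewer than $r$ steps, with $(2r)^{O(r)}$ choices at each step.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:max}]
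Items (1) and (2) follow from the theorem and Lemma~\ref{l:closed}(3). For (3), a $w$-subgroup $K$ is an algebraic extension of $\langle w\rangle$ by minimality of its rank. The element $w$ is imprimitive in $\overline K$ as well, so $K=\overline K$ by maximality.
\end{proof}

\section{More labeled graphs--intersections}

We write $\Gamma\times\Gamma'$ for the fiber product over the rose.

\begin{lemma}\label{l:sync}
For each $k$ there is a number $C$ such that the following hold for all malnormal graphs $\Gamma,\Gamma'$ of size $\le k$ whose arcs have length $\le\lambda$.
\begin{enumerate}
\item A word of length $\ge C\lambda$ has at most one lift to $\Gamma$.
\item A loop $g$ is carried by $\Gamma$ if every subword of $g^\infty$ of length $C\lambda+1$ has a lift.
\item Suppose that every nontrivial element of a subgroup $G$ is conjugate to a loop carried by $\Gamma$. If $G\cap\pi_1(\Gamma,x)\ne1$, then $G\le\pi_1(\Gamma,x)$.
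\item The core of $\Gamma\times\Gamma'$ is malnormal. It has at most $C$ natural edges, each of length $\le C\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disjoint union $\Gamma\sqcup\Gamma'$ is root-closed of size $\le2k$. We first show that any two lifts to it of a word $z$ of length $\ge C\lambda$ identify a common pair of positions in $[0,|z|)$. Take $L$ as in Lemma~\ref{l:blocks} for size $2k$. If $z$ can be divided into $L$ blocks with $\per>\lambda$, use that lemma. If not, $z$ has a subword of length at least $|z|/L-1$ with least period $p\le\lambda$. For large $C$, Lemma~\ref{l:periodic}(3) shows that both lifts identify its positions $0$ and $p$.

Item (1) now follows from malnormality, and so does the bound on lengths in (4). In (2), the lifts of consecutive subwords agree on their overlap by (1). So $g^\infty$ has a lift. This lift is unique and hence invariant under the shift by $|g|$.

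For (3), let $1\ne g\in G\cap\pi_1(\Gamma,x)$. After conjugating $G$ and moving $x$, we may assume that $g$ is a loop. Let $h\in G$. No element conjugates a positive power of $g$ to a negative one. So for large $n$ the reduced form of $g^nhg^n$ begins and ends with a high power of $g$. It is a loop, and by (1) its closed lift starts at $x$. Hence $h\in\pi_1(\Gamma,x)$.

Malnormality in (4) is clear. By the strengthened Hanna Neumann inequality \cite{fr,mi}, it remains to bound the number of components of the core. (Linton \cite{li} has proved a bound of this kind for arbitrary subgroups.) For each oriented arc $f$ of $\Gamma\sqcup\Gamma'$, fix a marker of order $\per f$ that occurs in it. Take a loop $g$ with a closed lift in a given component. Let $f$ have the largest least period among the arcs crossed by the two projections of this lift. If the marker of $f$ has a site in $g^\infty$, then by Lemma~\ref{l:marker}(2) the component contains one of $4k^2$ vertices determined by the marker. If not, then the marker determines $g^\infty$ up to a shift, and by malnormality it determines the component. So there are at most $2k(4k^2+1)$ components.
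\end{proof}

The main result of this section is the following.

\begin{prop}\label{p:helly}
For each $k$ there is a number $b$ such that, among any $b+1$ malnormal graphs of size $\le k$, there is one that carries every loop carried by all the others.
\end{prop}

The proof uses Ramsey's theorem repeatedly, and it is convenient to do so by means of indiscernibles. Code words and graphs by integers and work in an elementary extension of $(\N,+,\times)$. Everything proved so far remains true there. A number is {\it bounded} if it is an ordinary integer. We write $x\lesssim y$ if $x\le ny$ for some bounded $n$, and $y\ll x$ otherwise.

A sequence $(a_j)$, indexed by an open interval of $\Q$, is {\it indiscernible} over a tuple of parameters if the truth of any formula in the parameters and $a_{j_1},\dots,a_{j_n}$ depends only on the order type of $(j_1,\dots,j_n)$. We use the following standard facts; see \cite[Section 5.1]{tz}.
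\begin{itemize}
\item If there are arbitrarily long finite sequences all of whose increasing subsequences satisfy a given set of formulas, then in some elementary extension there is an indiscernible sequence that does so.
\item The restriction of an indiscernible sequence to a subinterval is indiscernible over the terms outside the subinterval.
\item Suppose that $s_j$ is defined by one formula from $a_j$ and the parameters. Then the $s_j$ are all equal or all different. They are all equal if they are bounded integers or lie in a fixed set of bounded size.
\end{itemize}
The arcs of each graph are numbered. Thus in an indiscernible sequence of graphs of bounded size we may speak of corresponding arcs $e_j$, and the relations $\lesssim$ and $\ll$ between their lengths depend only on the order of the indices.

\begin{remark}\label{r:middle}
Suppose that Proposition~\ref{p:helly} holds for size $k$, and let $(\Gamma_j)$ be an indiscernible sequence of malnormal graphs of size $\le k$. The redundant graph occupies the same place in every increasing $(b+1)$-tuple. So {\it a loop carried by $b$ terms before $\Gamma_j$ and $b$ terms after $\Gamma_j$ is carried by $\Gamma_j$}.
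\end{remark}

\begin{lemma}\label{l:lift}
Let $\Pi$ be a malnormal core graph of bounded size. Let $\Pi'$ be the union of some of its natural edges and the endpoints of all of them, and call the other natural edges {\it outer}. Let $(\Delta_j,\gamma_j)$ be indiscernible over $(\Pi,\Pi')$. Here $\Delta_j$ is a malnormal graph of bounded size whose longest arc has length $\mu_j$, and $\gamma_j$ is a loop carried by $\Pi$. Assume that, for every $j$:
\begin{enumerate}
\item each outer edge has length $\gtrsim\mu_j$ and has boundedly many lifts to the core of $\Pi\times\Delta_j$;
\item $\Delta_j$ carries every loop carried by $\Pi'$; and
\item $\Delta_j$ carries $\gamma_l$ for all $l>j$.
\end{enumerate}
Then $\Delta_j$ carries $\gamma_j$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{l:sync}(2), some subword of $\gamma_j^\infty$ of length $\lesssim\mu_j$ has no lift to $\Delta_j$. View it as a subpath of the lift of $\gamma_j^\infty$ to $\Pi$. By (1) it meets boundedly many outer edges, and by (2) the lift of $\gamma_j$ does not lie in $\Pi'$. So we may extend the subword to a subpath
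$$\tau_j=x_0\,q_1^j\,x_1\cdots q_s^j\,x_s$$
that still has no lift to $\Delta_j$. Here $s$ is bounded, the $x_a$ are oriented outer edges, and the $q^j_a$ are possibly trivial paths in $\Pi'$. By indiscernibility the same $s$ and $x_0,\dots,x_s$ work for every $j$. Choosing the subpath with the least code makes $\tau_j$ definable from $\Pi,\Pi',\Delta_j$ and $\gamma_j$.

Fix $j$. For $l>j$, the loop $\gamma_l$ lifts to the core of $\Pi\times\Delta_j$, and this gives a lift of $\tau_l$. The terms with $l>j$ are indiscernible over $\Pi,\Pi'$ and $\Delta_j$. So by (1) the resulting lifts of the $x_a$ do not depend on $l$. Thus there are vertices $u_a,v_a$ of $\Delta_j$ such that $q_a^l$ is read from $u_a$ to $v_a$ for all $l>j$. We show that $q_a^j$ is also read from $u_a$ to $v_a$. This gives a lift of $\tau_j$ and a contradiction.

If $q_a^l$ does not depend on $l$, there is nothing to prove. Otherwise let $G$ be the fundamental group of $\Pi'$ at the terminal vertex of $x_{a-1}$. For $j<l<l'$, the element $q_a^l(q_a^{l'})^{-1}$ is a nontrivial element of $G\cap\pi_1(\Delta_j,u_a)$. By (2) and Lemma~\ref{l:sync}(3), $G\le\pi_1(\Delta_j,u_a)$. In particular $q_a^j(q_a^l)^{-1}\in\pi_1(\Delta_j,u_a)$, as required.
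\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:helly}]
We use induction on $k$, the case of graphs with no arcs being trivial. If the proposition fails for $k$, then there is an indiscernible sequence $(\Gamma_j,g_j)_{j\in\Q}$ of malnormal graphs of size $\le k$ and loops such that $\Gamma_i$ carries $g_j$ exactly when $i\ne j$.

Let $\lambda_j$ be the length of the longest arc of $\Gamma_j$. Reversing the order if necessary, assume that $\lambda_l\le\lambda_j$ for $j<l$. Call an arc $e_j$ {\it long} if $|e_j|\gtrsim\lambda_l$ for $l>j$, and {\it short} otherwise. This depends only on the number of the arc, and long arcs exist. A short arc of any term is $\ll\lambda_l$ for every $l$.

Let $V_j$ be the union of the short arcs of $\Gamma_j$. By induction, Remark~\ref{r:middle} applies to $(V_j)$, with some bounded $b$. We will use the following observation twice. If a closed path in a graph over $\Gamma_j$ lies in a subgraph whose total length is less than that of each long arc of $\Gamma_j$, then it projects into $V_j$. This is because a lift of an arc uses no edge twice.

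\smallskip
\noindent{\it Step 1.} (There is a bounded $n$ such that a loop carried by $V_i$ for $n$ indices $i<j$, and by $\Gamma_l$ for $n$ indices $l>j$, is carried by $V_j$.)

Suppose not. A loop that witnesses the failure for $n\ge b$ is carried by fewer than $b$ of the $n$ graphs $V_l$. So for every $n$ there is a loop that is carried by $V_i$ for $n$ indices $i$, and by $\Gamma_l$ but not by $V_l$ for $n$ later indices $l$. By indiscernibility this holds for every such choice of indices. We can therefore extract a new indiscernible sequence $(\Gamma_j,\gamma_j)$, whose graphs satisfy the same formulas as before, such that $\gamma_j$ is carried by $V_i$ for $i<j$, and by $\Gamma_l$ but not by $V_l$ for $l\ge j$.

Choose sets $J^-\subset(-\infty,-1)$ and $J^+\subset(1,\infty)$ of size $b$, and let $\Pi$ be the core of
$$\prod_{i\in J^-}V_i\times\prod_{l\in J^+}\Gamma_l.$$
It is malnormal of bounded size by Lemma~\ref{l:sync}(4), and it carries $\gamma_j$ for $j\in(-1,1)$. Let $\Pi'$ consist of the natural edges that are $\ll\lambda_l$ for every $l$.

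We apply Lemma~\ref{l:lift} on $(-1,1)$ with $\Delta_j=V_j$. Every outer edge is $\gg$ every short arc, so it has at most one lift to $V_j$. A loop carried by $\Pi'$ is carried by $V_i$ for all $i\in J^-\cup J^+$, by the observation, and hence by $V_j$. Hypothesis (3) holds by construction. So $V_j$ carries $\gamma_j$, a contradiction.

\smallskip
\noindent{\it Step 2.} ($\Gamma_j$ carries $g_j$.)

Return to the original sequence. Choose $J^-$ and $J^+$ as above, but of size $n$, and let $\Pi$ be the core of the product of the $\Gamma_i$ with $i\in J^-\cup J^+$. We apply Lemma~\ref{l:lift} on $(-1,1)$ with $\Delta_j=\Gamma_j$ and $\gamma_j=g_j$. There are two cases. In both, the definition of $\Pi'$ is independent of $j\in(-1,1)$.

Suppose that $\lambda_l\ll\lambda_j$ for $j<l$. Let $\Pi'$ consist of the natural edges of length $\lesssim\lambda_j$. An outer edge has at most one lift to $\Gamma_j$. The long arcs of $\Gamma_i$ for $i\in J^-$ have length $\gg\lambda_j$.

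Suppose instead that the $\lambda_j$ are all comparable. Let $\Pi'$ consist of the natural edges of length $\ll\lambda_j$. The core of $\Pi\times\Gamma_j$ has total length $\lesssim\lambda_j$ by Lemma~\ref{l:sync}(4). The lifts of an outer edge have no edges in common, so there are boundedly many. All long arcs have length $\gtrsim\lambda_j$.

In both cases hypothesis (1) holds. By the observation, a loop carried by $\Pi'$ is carried by $V_i$ for $i\in J^-$. It is also carried by $\Gamma_l$ for $l\in J^+$, so Step~1 gives hypothesis (2). Hypothesis (3) holds by the choice of the $g_j$. Hence $\Gamma_j$ carries $g_j$. This contradiction completes the proof.
\end{proof}

\section{Proof of the main results for malnormal subgroups}

\begin{proof}[Proof of Theorem~\ref{t:helly}]
Suppose that $K_1,\dots,K_N$ are malnormal of rank $\le r$ and that $g_j\in K_i$ exactly when $i\ne j$. Let $z$ be a new letter. The core graph of $K_i*\langle z\rangle$ is malnormal of size $\le6r$, and it carries the loop $g_jz$ exactly when $i\ne j$. By Proposition~\ref{p:helly}, $N\le b$ for some $b=b(r)$. Applying this to a minimal subcollection with the same intersection gives (1). Applying it to a minimal subset that lies in no member of $\mathcal K$ gives (3).

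For finite $\mathcal K$, item (2) follows from (1) and the Hanna Neumann inequality. In general $\mathcal K$ is countable, so its intersection $I$ is the intersection of a decreasing sequence of subgroups $I_n$ that satisfy the bound. Any finite connected subgraph of the Schreier graph of $I$ embeds in that of $I_n$ for large $n$. So $I$ satisfies the bound as well.
\end{proof}

\begin{prop}\label{p:scale}
Let $(\Gamma_j)$ be a sequence of malnormal graphs of bounded size. Suppose that it is indiscernible over parameters that include a core graph $X$ which maps to each $\Gamma_j$, and that $|e_j|\lesssim|e_l|$ for all corresponding arcs and all $j,l$. Then there are an open interval $I$ and a core graph $Z$, definable from the parameters and terms with indices outside $I$, such that $X$ maps to $Z$ and $Z$ is a free factor system of $\Gamma_j$ for all $j\in I$.
\end{prop}

\begin{proof}
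We use induction on the number of arcs. If there are none, then $X$ is empty and we take $Z$ empty. Otherwise let $\lambda$ be the length of the longest arc of one of the terms. Call an arc {\it long} if its length is $\gtrsim\lambda$, and let $V_j$ be the union of the other arcs of $\Gamma_j$.

An {\it approximation} is a pair $(I,Y)$, where $I$ is an open interval and $Y$ is a core graph of bounded size, definable from the parameters and terms outside $I$, such that:
\begin{itemize}
\item $X$ maps to $Y$, and $Y$ maps to $\Gamma_j$ for all $j\in I$; and
\item the long arcs of $\Gamma_j$ have a bounded total number $\omega$ of preimages in $Y$.
\end{itemize}
Approximations exist. Indeed, let $Y$ be the core of the product of $b$ terms to the left of $I$ and $b$ terms to its right. By Remark~\ref{r:middle} and Lemma~\ref{l:sync}(3), $Y$ maps to $\Gamma_j$ for $j\in I$. By Lemma~\ref{l:sync}(4), it has bounded size and total length $\lesssim\lambda$, so $\omega$ is bounded.

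The number $\omega$ does not depend on $j\in I$. From now on we consider only approximations with the least possible $\omega$. Consequently, if an approximation is obtained from another by attaching a graph over $V_j$ or identifying vertices, and then folding, no two edges over a long arc are folded together.

The {\it remainder} of $Y$ is what is left after removing the interiors of the preimages of the long arcs. It has a bounded number of components, which is independent of $j$. Its core $Q$ is one of the boundedly many core subgraphs of $Y$, so it too is independent of $j$. Call the approximation {\it good} if $Q$ is a free factor system of $V_j$.

Any approximation can be made good as follows. Apply the inductive hypothesis to $(V_j)_{j\in I}$ and $Q$. On a smaller interval, $Q$ maps to a fixed free factor system $W$ of the $V_j$. Discard the components of $W$ that do not meet the image of $Q$. Glue $W$ to $Y$ along $Q$ and fold. The result is an approximation. Before folding, its remainder consists of $W$ with trees attached, together with some tree components. Each component is $\pi_1$-injective over $V_j$, so after folding the core of the remainder is $W$. This operation does not increase the number of components of the remainder. If the number is unchanged, then each old component has its fundamental group contained in that of the corresponding new one.

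Among the good approximations, consider those whose remainder has the fewest components. Among these, choose $(I,Y)$ so that the sum of the ranks of the components of $Q$ is largest. This is possible because the sum is at most the corresponding sum for $V_j$. We claim that $Z=Y$ works.

Suppose that $Y\to\Gamma_j$ is not a free factor system. By Proposition~\ref{p:list}, it identifies a pair of vertices from a list of bounded length that is definable from $Y$. By indiscernibility, the same pair is identified for every $j\in I$. Identifying this pair and folding gives a new approximation. Since $\omega$ cannot drop, the two vertices lie in the remainder. If they lie in different components of it, the number of components drops. If they lie in the same component, then the fundamental group of that component strictly increases.

Now make the new approximation good. Either its remainder has fewer components than that of $Y$, or the components correspond, each fundamental group has increased weakly, and one has increased strictly. In the latter case the old and new groups are free factors of fundamental groups of $V_j$, so the sum of the ranks has increased. Both alternatives contradict the choice of $Y$.
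\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Suppose that the first statement fails for $r$. Then there are subgroups $P\neq1$ with arbitrarily many malnormal algebraic extensions of rank $\le r$ that all have the same scale. These extensions have different core graphs, because conjugate malnormal subgroups that contain $P$ are equal. Number their natural edges in order of length, so that corresponding edges have lengths within a factor of two.

We obtain a connected core graph $X$ and a sequence $(\Gamma_j)$ of different malnormal algebraic extensions of $X$ that satisfies the hypotheses of Proposition~\ref{p:scale}. The graph $Z$ given by that proposition is a free factor system of $\Gamma_j$ to which $X$ maps. Since $\Gamma_j$ is an algebraic extension of $X$, it follows that $\Gamma_j=Z$ for all $j\in I$. This is a contradiction.

For the second statement, let $K$ be an algebraic extension of $P$ of rank $\le r$. The morphism $\Gamma_P\to\Gamma_K$ is onto, since otherwise $P$ would lie in a proper free factor. So $\Gamma_K$ has at most $3r-3$ natural edges, each of length at most $n$. There are therefore at most $(2+\log_2n)^{3r-3}$ possible scales.
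\end{proof}

\begin{thebibliography}{99}

\bibitem{bf} M.~Bestvina and M.~Feighn, \emph{Counting maps from a surface to a graph}, Geom. Funct. Anal. \textbf{15} (2005), 939--961.

\bibitem{ch} C.~H. Cashen and C.~Hoffmann, \emph{Short, highly imprimitive words yield hyperbolic one-relator groups}, Exp. Math.; arXiv:2006.15923.

\bibitem{dv} A.~Duncan and A.~Vdovina, \emph{Square-free words as products of commutators}, Groups Geom. Dyn. \textbf{3} (2009), 379--387.

\bibitem{fr} J.~Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1100.

\bibitem{jz} A.~Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem{li} M.~Linton, \emph{On the intersections of finitely generated subgroups of free groups: reduced rank to full rank}, preprint, 2021.

\bibitem{lo} M.~Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

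\bibitem{lw} L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022), 547--594.

\bibitem{mvw} A.~Miasnikov, E.~Ventura and P.~Weil, \emph{Algebraic extensions in free groups}, Geometric group theory, Birkh\"auser, 2007, 225--253.

\bibitem{mi} I.~Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. \textbf{175} (2012), 393--414.

\bibitem{pu} D.~Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. \textbf{201} (2014), 25--73.

\bibitem{sela} Z.~Sela, \emph{Diophantine geometry over groups III: rigid and solid solutions}, Israel J. Math. \textbf{147} (2005), 1--73.

\bibitem{st} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{ta} M.~Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. \textbf{3} (1951), 221--225.

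\bibitem{tz} K.~Tent and M.~Ziegler, \emph{A course in model theory}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
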